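\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Trace norm perturbations of non-commuting tuples]{Trace norm perturbations of non-commuting tuples, spectral shifts and Kantorovich--Rubinstein duality}
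\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
For two Hermitian matrices the following three numbers agree: the trace norm distance between their unitary orbits, the largest value of ${\rm Tr}(f(A)-f(B))$ over $1$-Lipschitz functions $f$, and the $L_1$-norm of Krein's spectral shift function. We extend this identity, with constant one, to arbitrary tuples of non-commuting self-adjoint operators in finite von Neumann algebras. In particular the free Wasserstein distance $W_1$ of Biane and Voiculescu comes from a norm, satisfies Kantorovich--Rubinstein duality, and equals the least norm of a spectral shift. The proof is based on a reduction formula which removes a common direct summand from two tuples without increasing the $L_p$-distance between their unitary orbits. Such a reduction is possible if and only if $p \leq 1$.
\end{abstract}

\maketitle

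\section{Introduction}

We study Lipschitz estimates at the trace class endpoint. Let $A$ and $B$ be self-adjoint operators with $A-B \in \cS_1$ and let $f$ be a Lipschitz function. Then $f(A)-f(B)$ need not belong to $\cS_1$ \cite{Far}, even if $f$ is the absolute value \cite{Davies}. There are two ways to recover an estimate. One is to enlarge the ideal to $\cS_{1,\infty}$. This was done in \cite{CPSZ}, and Caspers, Sukochev and Zanin \cite{CSZ} took the same route for higher order derivatives of generalized absolute value functions. The other is to apply the trace, and this is the route we follow. It leads to an identity. For Hermitian matrices, Lidskii's theorem (see \cite{Bhatia}) and Krein's trace formula ${\rm Tr}(f(A)-f(B)) = \int f'\xi$ \cite{Krein} give
\begin{equation}\label{Eqn=One}
\min_{U \textrm{ unitary}} \Vert A - UBU^\ast \Vert_1 = \sup_{\Vert f' \Vert_\infty \leq 1} {\rm Tr}(f(A)-f(B)) = \Vert \xi \Vert_1 .
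\end{equation}
So at the endpoint the traces of Lipschitz functions, or equivalently the spectral shift function $\xi$, determine the size of the smallest perturbation exactly.

\vspace{0.3cm}

\noindent {\bf Problem 1.} Does \eqref{Eqn=One} hold for tuples $A = (A_1, \ldots, A_d)$ and $B = (B_1, \ldots, B_d)$ of self-adjoint operators that do not commute?

\vspace{0.3cm}

Each of the three terms has a natural meaning for tuples. Let $\cM$ be a von Neumann algebra with a faithful normal finite trace $\tau$, and let $\cP$ be the $\ast$-algebra of polynomials in non-commuting self-adjoint variables $x_1, \ldots, x_d$. The spectral distribution of a tuple $A$ in $\cM$ is replaced by its \emph{law} $\mu_A(f) = \tau(f(A))$, $f \in \cP$. Write $\Vert A \Vert_1 = \sum_j \Vert A_j \Vert_1$ and $\Vert A \Vert_\infty = \max_j \Vert A_j \Vert$. The first term of \eqref{Eqn=One} becomes the distance of Biane and Voiculescu \cite{BV},
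\[
W_1(\mu,\nu) = \inf \{ \Vert A - B \Vert_1 \mid \mu_A = \mu,\ \mu_B = \nu \},
\]
where $A$ and $B$ lie in a common algebra $(\cM,\tau)$ which is allowed to vary.

For the second term let $\cA_R$ be the universal unital C$^\ast$-algebra generated by self-adjoint elements $x_1, \ldots, x_d$ of norm at most $R$. Let $\Lip_R$ be the set of self-adjoint $f \in \cA_R$ such that
\[
\vert \tau(f(A)) - \tau(f(B)) \vert \leq \Vert A - B \Vert_1
\]
for every $(\cM,\tau)$ and all tuples in $\cM$ with $\Vert A \Vert_\infty, \Vert B \Vert_\infty \leq R$. For $d=1$ these are the $1$-Lipschitz functions on $[-R,R]$.

For the third term let $\cD_j$ denote the cyclic derivatives. We call a pair $(X,v)$ of self-adjoint tuples in some $(\cM,\tau)$ a \emph{spectral shift} for $(\mu,\nu)$ if
\begin{equation}\label{Eqn=Krein}
\mu(f) - \nu(f) = \sum_{j=1}^d \tau( v_j \, \cD_j f(X) ), \qquad f \in \cP .
\end{equation}
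Krein's formula is the case $d=1$, $\tau = \vert \xi(t) \vert dt$, $X = t$, $v = \sgn \xi$, and then $\Vert v \Vert_1 = \Vert \xi \Vert_1$.

\vspace{0.3cm}

Every perturbation produces a spectral shift, by the spectral averaging of Birman and Solomyak \cite{BS}. Trace formulas of this type for commuting tuples can be found in \cite{Skripka}, \cite{CGPU}. For a different functional calculus of non-commuting pairs, defined by double operator integrals, there is no Lifshits--Krein formula \cite{APP}. The substance of Problem 1 is the converse direction: one has to construct a perturbation from information about traces.

The problem also arises in free probability. Biane and Voiculescu point out in the introduction of \cite{BV} that the Monge--Kantorovich metric has a second non-commutative extension, due to Connes \cite{Connes} (see also \cite{Rieffel}), which starts from Lipschitz functions instead of couplings. The closest earlier result is the duality of Gangbo, Jekel, Nam and Shlyakhtenko \cite{GJNS} for the quadratic distance. It uses pairs of potentials which are non-linear functions of the law. We know of no earlier Kantorovich--Rubinstein theorem for $d \geq 2$. The classical proofs take pointwise infima, or mollify, or approximate by finitely supported measures. None of these tools is available: for $d \geq 2$ the space of laws is not even separable in the Wasserstein distance \cite{GJNS}.

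\vspace{0.3cm}

Our main theorem solves Problem 1. It includes a formula which involves only polynomials and their derivatives. For self-adjoint $f \in \cP$ set
\[
\ex_R(f) = \sup \Big\{ \sum_{j=1}^d \tau\big( (\vert \cD_j f(X) \vert - 1)_+ \big) \ \Big\vert \ \Vert X \Vert_\infty \leq R,\ \tau(1) = 1 \Big\}.
\]

\begin{thm}\label{Thm=MainIntro}
Let $d \geq 1$ and let $\mu$ and $\nu$ be laws of $d$-tuples bounded by $R$, with $\mu(1) = \nu(1) = 1$. Then, for every $K \geq 2R$,
\begin{align}
W_1(\mu,\nu) & = \sup \{ \mu(f) - \nu(f) \mid f \in \Lip_R \} \label{Eqn=KR} \\
& = \min \{ \Vert v \Vert_1 \mid (X,v) \textrm{ is a spectral shift for } (\mu,\nu) \} \label{Eqn=Beckmann} \\
& = \sup \{ \mu(f) - \nu(f) - K \ex_R(f) \mid f = f^\ast \in \cP \}. \label{Eqn=Poly}
\end{align}
\end{thm}

The right hand sides depend only on $\mu - \nu$. So if Theorem \ref{Thm=MainIntro} is to hold, an operator which appears as a direct summand in both tuples must be of no help in moving one tuple to the other. This is the content of our second theorem. It applies in particular to matrices, and to $B(H)$ with a finite dimensional summand.

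\begin{thm}\label{Thm=Cancel}
Let $\cM$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$ and let $0 < p \leq 1$. Let $A$ and $B$ be $d$-tuples in $\cM$. Let $e \in \cM$ be a projection with $\tau(e) < \infty$ which commutes with all $A_j$ and $B_j$, and assume that $A_j e = B_j e$ for all $j$. Then for every unitary $U \in \cM$ there is a unitary $U'$ of $(1-e)\cM(1-e)$ such that
\[
\sum_{j=1}^d \Vert A_j U' - U' B_j \Vert_p^p \leq \sum_{j=1}^d \Vert A_j U - U B_j \Vert_p^p .
\]
\end{thm}

Theorem \ref{Thm=Cancel} is false for every $p>1$, see Remark \ref{Rmk=Optimal}.

We outline the proofs. The unitary $U'$ is a boundary value of a characteristic function in the sense of \cite{SNF}. It is an operator version of the first return map of a measure preserving transformation; compare \cite{GVWW}. A single boundary value can be much worse than $U$, but the average over the circle is not, as in the theory of Aleksandrov--Clark measures (see \cite{CMR}). It follows that $W_1$ comes from a norm, and \eqref{Eqn=KR} is then a consequence of the Krein--\v{S}mulian theorem.

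For \eqref{Eqn=Beckmann} we have to integrate a vector field which has no regularity. In the commutative case this is the superposition principle of \cite{Smirnov}, \cite{AGS}. We first integrate the field to completely positive maps, using Dirichlet forms. We then convert these maps into unitaries by taking the sign of an operator-valued semicircular element. The sign function has no general commutator estimate in the trace norm, but for this particular element it does (Lemma \ref{Lem=Sign}).

\vspace{0.3cm}

\noindent {\it Structure.} Section \ref{Sect=Prelim} collects the facts on laws that we use. Section \ref{Sect=Reduction} contains the reduction formula and the proof of Theorem \ref{Thm=Cancel}. Section \ref{Sect=Fields} treats trace preserving vector fields. Theorem \ref{Thm=MainIntro} is proved in Section \ref{Sect=Main}. Section \ref{Sect=Consequences} gives consequences, among them a version for matrices, and records what remains open.

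\section{Preliminaries}\label{Sect=Prelim}

A \emph{tracial algebra} is a von Neumann algebra with a faithful normal finite trace, which need not be normalized. A \emph{tuple} is a tuple of bounded self-adjoint elements, and $W^\ast(X)$ is the von Neumann algebra generated by $X$. For non-commutative $L_p$-spaces we refer to \cite{FK}. We use the H\"older inequality, and the Fatou property that $\Vert \cdot \Vert_p$ is lower semicontinuous for convergence in measure. Both hold for $0 < p < \infty$. A \emph{Markov map} is a unital, completely positive, trace preserving map on a tracial algebra. It is normal and contractive on $L_2$, and its adjoint on $L_2$ is again a Markov map.

\subsection{Laws}
The \emph{mass} of a law $\mu$ is $\mu(1)$. Sums and positive multiples of laws are laws: take direct sums and rescale the trace. Tuples with the same law generate isomorphic tracial algebras. By the GNS construction, the laws of tuples bounded by $R$ are exactly the positive tracial functionals on $\cA_R$.

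The distance $W_1(\mu,\nu)$ is defined whenever $\mu$ and $\nu$ have the same mass. A pair $(A,B)$ as in its definition is a \emph{coupling}. From the definition,
\begin{equation}\label{Eqn=Sub}
W_1(t\mu,t\nu) = t W_1(\mu,\nu), \qquad W_1(\mu+\mu',\nu+\nu') \leq W_1(\mu,\nu) + W_1(\mu',\nu'),
\end{equation}
for $t \geq 0$. By \cite[Theorem 1.3 and Proposition 1.4]{BV}, $W_1$ is a metric, the infimum is attained, and $W_1$ is lower semicontinuous under weak-$\ast$ convergence of sequences of traces on $\cA_R$. These facts are stated there for mass one, and the general case follows by scaling.

\subsection{Spectral shifts}
The cyclic derivative $\cD_j$ is the linear map on $\cP$ which sends a monomial $m$ to $\sum_{m = a x_j b} ba$. It commutes with the adjoint, and
\[
\frac{d}{dt} \tau(f(X+tv)) \Big\vert_{t=0} = \sum_{j=1}^d \tau(v_j \, \cD_j f(X)), \qquad f \in \cP .
\]

\begin{lem}\label{Lem=Averaging}
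Let $\mu,\nu$ be as in Theorem \ref{Thm=MainIntro}. There is a spectral shift $(X,v)$ for $(\mu,\nu)$, in an algebra of mass one, with $\Vert X \Vert_\infty \leq R$, $\Vert v \Vert_\infty \leq 2R$ and $\Vert v \Vert_1 = W_1(\mu,\nu)$.
\end{lem}
\begin{proof}
Let $(A,B)$ be an optimal coupling in $\cN$. In $L_\infty(0,1) \bar{\otimes} \cN$ take $X(t) = B + t(A-B)$ and $v = A-B$. Then \eqref{Eqn=Krein} is the fundamental theorem of calculus for $t \mapsto \tau(f(X(t)))$.
\end{proof}

\subsection{Divided differences}
For $\phi: \mathbb{R} \rightarrow \mathbb{R}$ write $\phi^{[1]}(s,t) = (\phi(s)-\phi(t))/(s-t)$. Let $a$ be a self-adjoint element of a tracial algebra $\cM$ and let $\phi$ be a real polynomial. The double operator integral $T^{a,a}_{\phi^{[1]}}$ is the function $\phi^{[1]}$ of the commuting operators of left and right multiplication by $a$ on $L_2(\cM)$. If $\delta$ is a derivation from a unital subalgebra containing $a$ into $\cM$, then $\delta(\phi(a)) = T^{a,a}_{\phi^{[1]}}(\delta a)$. Hence
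\begin{equation}\label{Eqn=DOI}
\Vert \delta(\phi(a)) \Vert_2 \leq \sup_{\vert t \vert \leq \Vert a \Vert} \vert \phi'(t) \vert \, \Vert \delta a \Vert_2 .
\end{equation}
For self-adjoint $a,b \in L_2(\cM)$ we have $\tau(\vert a \vert \vert b \vert) \geq \tau(ab)$, so that
\begin{equation}\label{Eqn=Abs}
\Vert \vert a \vert - \vert b \vert \Vert_2 \leq \Vert a - b \Vert_2 .
\end{equation}

\subsection{Reduction to conjugate embeddings}
Embeddings are unital, normal and trace preserving. Two tracial algebras with a common subalgebra embed compatibly into their amalgamated free product, which is again tracial. The next lemma is the HNN construction, see \cite{Ueda}.

\begin{lem}\label{Lem=HNN}
Let $\iota_1, \iota_2: \cN \rightarrow \cM$ be embeddings. There is a tracial algebra containing $\cM$ and a unitary $U$ in it with $U \iota_1(a) U^\ast = \iota_2(a)$ for all $a \in \cN$.
\end{lem}
\begin{proof}
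Embed $\cN \oplus \cN$ diagonally in $M_2(\cN)$, and in $M_2(\cM)$ by $a \oplus b \mapsto {\rm diag}(\iota_1(a),\iota_2(b))$. Let $\cQ$ be the amalgamated free product. Let $E_{kl}$ and $E'_{kl}$ be the matrix units of $M_2(\cM)$ and $M_2(\cN)$, so that $E_{kk} = E'_{kk}$. The corner $E_{11} \cQ E_{11}$ contains $\cM$ and the unitary $U = E_{12}E'_{21}$. Finally $U \iota_1(a) = E_{12}(0 \oplus a)E'_{21} = \iota_2(a) U$.
\end{proof}

\section{A reduction formula for common direct summands}\label{Sect=Reduction}

\subsection{The first return unitary}
Let $A,B,e,U$ be as in Theorem \ref{Thm=Cancel}. Set $q = 1-e$ and $V_j = A_jU - UB_j$. For $\vert z \vert < 1$ define
\[
L(z) = q(1-zUe)^{-1}, \qquad M(z) = (1-zeU)^{-1}q, \qquad \Theta(z) = qU(1-zeU)^{-1}q .
\]
Then $\Theta(z) = \sum_{k \geq 0} z^k \Theta_k$ with $\Theta_k = q(Ue)^kUq$. We write $d\omega$ for normalized Haar measure on the circle $\mathbb{T}$.

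\begin{lem}\label{Lem=Formula}
We have
\begin{equation}\label{Eqn=Reduction}
A_j \Theta(z) - \Theta(z) B_j = L(z) V_j M(z).
\end{equation}
Moreover, for $0 \leq r < 1$,
\begin{equation}\label{Eqn=Average}
\int_{\mathbb{T}} L(r\omega)^\ast L(r\omega) \, d\omega \leq 1, \qquad \int_{\mathbb{T}} M(r\omega) M(r\omega)^\ast d\omega \leq 1 .
\end{equation}
\end{lem}
\begin{proof}
Since $B_je = eA_j$ we have $A_j Ue = UeA_j + V_je$. Iterating this gives
\[
A_j (Ue)^k U - (Ue)^k U B_j = \sum_{i+l=k} (Ue)^i V_j (eU)^l .
\]
Multiply by $q$ on both sides and by $z^k$, and sum over $k$. As $q$ commutes with $A_j$ and $B_j$, we get \eqref{Eqn=Reduction}.

Put $T = Ue$ and $G_k = T^{\ast k}T^k$. Since $T^\ast T = e$,
\begin{equation}\label{Eqn=Telescope}
T^{\ast k} q T^k = G_k - G_{k+1}, \qquad k \geq 0.
\end{equation}
The first integral in \eqref{Eqn=Average} equals $\sum_k r^{2k} T^{\ast k} q T^k$, and this is at most $G_0 = 1$. The second estimate is the first one with $U^\ast$ in place of $U$.
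\end{proof}

\begin{lem}\label{Lem=Inner}
There is a sequence $r_m \nearrow 1$ such that for almost every $\omega \in \mathbb{T}$ the operators $\Theta(r_m\omega)$ converge in measure to a unitary of $q\cM q$.
\end{lem}
\begin{proof}
First, $\Theta(z)$ is a contraction. Indeed, let $\xi$ be a vector in the range of $q$ and let $\eta = (1-zeU)^{-1}\xi$. Then $\eta = \xi + zeU\eta$ and $qU\eta = \Theta(z)\xi$. Therefore
\[
\Vert \xi \Vert^2 + \vert z \vert^2 \Vert eU\eta \Vert^2 = \Vert \eta \Vert^2 = \Vert \Theta(z)\xi \Vert^2 + \Vert eU\eta \Vert^2 .
\]

By \eqref{Eqn=Telescope} the $G_k$ decrease to an operator $G$ with $0 \leq G \leq e$ and $T^\ast G T = G$. So $\tau(G) = \tau(G \, UeU^\ast)$. Since $\tau(G) < \infty$, this gives $\tau(G \, UqU^\ast) = 0$, that is, $qU^\ast G Uq = 0$. Using \eqref{Eqn=Telescope} again,
\[
\sum_{k \geq 0} \Theta_k^\ast \Theta_k = qU^\ast(1-G)Uq = q .
\]
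In particular $\sum_{k \geq 1} \Vert \Theta_k \Vert_2^2 = \tau(qU^\ast e Uq) \leq \tau(e)$. Hence $\Theta(r\omega) - \Theta_0$ converges in $L_2(\mathbb{T}; L_2(\cM))$ as $r \nearrow 1$, and
\[
\int_{\mathbb{T}} \tau\big( q - \Theta(r\omega)^\ast\Theta(r\omega) \big) d\omega = \sum_{k \geq 1} (1-r^{2k}) \Vert \Theta_k \Vert_2^2 \rightarrow 0 .
\]
The same holds for $q - \Theta\Theta^\ast$, because replacing $U$ by $U^\ast$ replaces $\Theta_k$ by $\Theta_k^\ast$. Choose $r_m$ such that all three convergences hold for almost every $\omega$. For such $\omega$ the contractions $\Theta(r_m\omega)$ converge in measure, and the positive operators $q-\Theta^\ast\Theta$ and $q-\Theta\Theta^\ast$ tend to $0$ in $L_1$. So the limit is a unitary of $q\cM q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm=Cancel}]
We may assume that all $V_j$ are in $L_p$. Using the polar decomposition, write $V_j = \alpha\beta$ with $\Vert \alpha \Vert_{2p}^{2p} = \Vert \beta \Vert_{2p}^{2p} = \Vert V_j \Vert_p^p$. By \eqref{Eqn=Reduction} and the H\"older inequality,
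\[
\Vert A_j\Theta(z) - \Theta(z)B_j \Vert_p^p \leq \tfrac12 \tau\big( (\alpha^\ast L(z)^\ast L(z) \alpha)^p \big) + \tfrac12 \tau\big( (\beta M(z)M(z)^\ast \beta^\ast)^p \big).
\]
Since $p \leq 1$, the function $t^p$ is operator concave and operator monotone. So \eqref{Eqn=Average} yields
\[
\int_{\mathbb{T}} \sum_j \Vert A_j\Theta(r\omega) - \Theta(r\omega)B_j \Vert_p^p \, d\omega \leq \sum_j \Vert V_j \Vert_p^p .
\]
By Fatou's lemma there is a set of $\omega$ of positive measure on which the lower limit of the integrand along $r_m$ is at most the right hand side. Choose such an $\omega$ for which Lemma \ref{Lem=Inner} applies, and let $U' = \lim_m \Theta(r_m\omega)$. The Fatou property of $L_p$ finishes the proof.
\end{proof}

\subsection{The transport norm}

\begin{prop}\label{Prop=Cancel}
Let $\mu,\nu,\rho$ be laws with $\mu(1) = \nu(1)$. Then
\[
W_1(\mu+\rho,\nu+\rho) = W_1(\mu,\nu).
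\]
\end{prop}
\begin{proof}
The inequality $\leq$ follows from \eqref{Eqn=Sub}. For the converse take tuples $A$ in $\cN_1$, $B$ in $\cN_2$ and $C$ in $\cN_0$ with laws $\mu$, $\nu$ and $\rho$. Let $(Y,Y')$ be an optimal coupling of $\mu+\rho$ and $\nu+\rho$ in an algebra $\cM$. We have $W^\ast(Y) \simeq W^\ast(A \oplus C)$ and $W^\ast(Y') \simeq W^\ast(B \oplus C)$. After amalgamating over these two subalgebras, we may assume that there are embeddings $\iota_k: \cN_k \oplus \cN_0 \rightarrow \cM$ with
\[
\iota_1(A \oplus C) = Y, \qquad \iota_2(B \oplus C) = Y' .
\]
Since $\mu(1) = \nu(1)$, both restrict to embeddings of the same tracial algebra $\mathbb{C} \oplus \cN_0$. By Lemma \ref{Lem=HNN} we may assume that $\cM$ contains a unitary $U$ with $U\iota_1(a)U^\ast = \iota_2(a)$ on this algebra.

Set $e = \iota_1(0 \oplus 1)$ and $Z = U^\ast Y' U$. Then $e$ commutes with $Y$ and $Z$, and $Ye = Ze = \iota_1(0 \oplus C)$. In $(1-e)\cM(1-e)$ the tuples $Y(1-e)$ and $Z(1-e)$ have laws $\mu$ and $\nu$. With $U'$ from Theorem \ref{Thm=Cancel} we get
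\[
W_1(\mu,\nu) \leq \Vert Y(1-e) - U'ZU'^\ast \Vert_1 \leq \Vert YU - UZ \Vert_1 = \Vert Y - Y' \Vert_1 . \qedhere
\]
\end{proof}

\begin{cor}\label{Cor=Norm}
The formula $\Vert \mu - \nu \Vert_W = W_1(\mu,\nu)$ defines a norm on the real vector space of differences of laws of equal mass.
\end{cor}
\begin{proof}
If $\mu - \nu = \mu' - \nu'$, then $\mu + \nu' = \mu' + \nu$, and so
\[
W_1(\mu,\nu) = W_1(\mu+\nu',\nu+\nu') = W_1(\mu'+\nu,\nu'+\nu) = W_1(\mu',\nu').
\]
Thus $\Vert \cdot \Vert_W$ is well-defined. It is a norm by \eqref{Eqn=Sub} and because $W_1$ is a metric.
\end{proof}

\section{Trace preserving vector fields}\label{Sect=Fields}

Let $X$ be a tuple which generates the tracial algebra $\cM$. A tuple $v$ in $\cM$ is called \emph{trace preserving} (compare \cite{Voiculescu}) if
\begin{equation}\label{Eqn=DivFree}
\sum_j \tau(v_j \, \cD_j f(X)) = 0, \qquad f \in \cP .
\end{equation}
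This says that the moments of $X+hv$ differ from those of $X$ by $O(h^2)$. Convergence of moments does not control $W_1$, but we shall prove the following.

\begin{thm}\label{Thm=Field}
If $v$ is trace preserving, then $W_1(\mu_{X+hv},\mu_X) = o(h)$ as $h \searrow 0$.
\end{thm}

By scaling we may assume throughout this section that $\tau(1) = 1$.

\subsection{A commutator estimate for the sign function}
Let $\cN$ be a tracial algebra of mass one and let $\eta$ be a Markov map on $\cN$ which is self-adjoint on $L_2(\cN)$. We use Shlyakhtenko's $\cN$-valued semicircular element with covariance $\eta$ \cite[Section 2]{Shl}, which has the following description. There is a Hilbert space $\cF = \bigoplus_{k \geq 0} \cF_k$ with $\cF_0 = L_2(\cN)$, a representation of $\cN$ which preserves each $\cF_k$ and is standard on $\cF_0$, and an operator $\ell$ with
\[
\ell \cF_k \subseteq \cF_{k+1}, \qquad \ell^\ast \cF_0 = 0, \qquad \ell^\ast a \ell = \eta(a), \quad a \in \cN .
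\]
Let $S = \ell + \ell^\ast$ and let $\cQ$ be the von Neumann algebra generated by $\cN$ and $S$. Since $\eta$ is self-adjoint, the vector $\Omega = 1 \in \cF_0$ defines a faithful normal trace on $\cQ$, which extends the trace of $\cN$.

\begin{lem}\label{Lem=Sign}
The operator $S$ has trivial kernel, and there is an absolute constant $C$ such that for every self-adjoint $Z \in \cN$,
\[
\Vert [Z, \sgn(S)] \Vert_1 \leq C \Vert [Z,S] \Vert_2, \qquad \Vert [Z,S] \Vert_2^2 = 2 \langle (1-\eta)Z, Z \rangle .
\]
\end{lem}
\begin{proof}
Let $Q_k$ be the Chebyshev polynomials, $\sum_k Q_k(t) w^k = (1-tw+w^2)^{-1}$. They are orthonormal for the semicircle law $\sigma$ on $[-2,2]$, whose density is at most $1/\pi$. Since $\ell^\ast\ell = \eta(1) = 1$, the recursion $tQ_k = Q_{k+1} + Q_{k-1}$ gives $Q_k(S)\zeta = \ell^k \zeta$ for $\zeta \in \cF_0$. In particular $S$ has distribution $\sigma$, so its kernel is trivial. Further
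\[
[Z,Q_k(S)]\Omega = Z\ell^k\Omega - \ell^k Z\Omega \in \cF_k .
\]
So these commutators are mutually orthogonal, and $\ell^{\ast k} a \ell^k = \eta^k(a)$ shows that
\[
\Vert [Z,Q_k(S)] \Vert_2^2 = 2\langle (1-\eta^k)Z,Z \rangle .
\]
Put $\varepsilon = \Vert [Z,S] \Vert_2$. As $1-t^k \leq k(1-t)$ on $[-1,1]$, the last expression is at most $k\varepsilon^2$. (This is Ball's Markov type inequality \cite{Ball}.)

The generating function gives $Q_k^{[1]}(s,t) = \sum_{i+l=k-1} Q_i(s)Q_l(t)$. Hence the $Q_k^{[1]}$ are orthogonal in $L_2(\sigma \times \sigma)$, with squared norm $k$. We conclude that
\begin{equation}\label{Eqn=HalfDerivative}
\Vert [Z,\phi(S)] \Vert_2 \leq \varepsilon \, \Vert \phi^{[1]} \Vert_{L_2(\sigma \times \sigma)}
\end{equation}
for every polynomial $\phi$. This extends to Lipschitz $\phi$: approximate $\phi$ uniformly on $[-2,2]$ by polynomials with uniformly bounded derivatives, and use dominated convergence.

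Let $\psi_r(t) = \max(-1,\min(1,t/r))$ and $\phi_r = \psi_{r/2} - \psi_r$. Then $\phi_r(t) = \phi_1(t/r)$ is Lipschitz and supported in $[-r,r]$. The number $c = \Vert \phi_r^{[1]} \Vert_{L_2(\mathbb{R}^2)}$ is finite and independent of $r$. Let $y = [Z,\phi_r(S)]$, so that $\Vert y \Vert_2 \leq c\varepsilon/\pi$ by \eqref{Eqn=HalfDerivative}. The projection $q = \chi_{[-r,r]}(S)$ has trace at most $2r/\pi$, and $y = qy + (1-q)yq$. Therefore
\[
\Vert [Z,\phi_r(S)] \Vert_1 \leq 2\tau(q)^{1/2} \Vert y \Vert_2 \leq c\, r^{1/2} \varepsilon .
\]
Finally $\sgn(S) = S/2 + \sum_{k \geq 0} \phi_{2^{1-k}}(S)$, with convergence in $L_2$. Summing the geometric series completes the proof.
\end{proof}

\begin{prop}\label{Prop=Rounding}
Let $\Phi$ be a Markov map on $\cM$ and let $X,Y$ be tuples in $\cM$. Then
\[
W_1(\mu_Y,\mu_X) \leq 2C \sum_j \big( \Vert Y_j \Vert_2^2 + \Vert X_j \Vert_2^2 - 2\tau(Y_j \Phi(X_j)) \big)^{1/2}.
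\]
\end{prop}
\begin{proof}
Let $\cN = \cM \oplus \cM$ with the normalized trace $\frac12(\tau \oplus \tau)$, and let
\[
\eta(a \oplus b) = \Phi(b) \oplus \Phi^\ast(a).
\]
This is a self-adjoint Markov map. For $Z_j = Y_j \oplus X_j$, the number $2\langle (1-\eta)Z_j,Z_j \rangle$ is the $j$-th expression in brackets in the statement.

Let $e = 1 \oplus 0$. Then $\eta(e) = 1-e$, so $\Vert eSe \Vert_2^2 = \tau(e\eta(e)) = 0$. In the same way $(1-e)S(1-e) = 0$. So $S$ anticommutes with $2e-1$, and hence so does the self-adjoint unitary $w = \sgn(S)$. That is, $wew = 1-e$. In $e\cQ e$, with twice the trace of $\cQ$, the tuple $Ze$ has law $\mu_Y$ and the tuple $wZwe = wZ(1-e)w$ has law $\mu_X$. Thus
\[
W_1(\mu_Y,\mu_X) \leq 2\sum_j \Vert (Z_j - wZ_jw)e \Vert_1 \leq 2\sum_j \Vert [Z_j,w] \Vert_1,
\]
and Lemma \ref{Lem=Sign} applies.
\end{proof}

\subsection{Markov maps from a vector field}
The next lemma uses the relation between derivations and Dirichlet forms from \cite{Sauvageot}, \cite{DL}, \cite{GIS}. The idea of integrating a vector field by Markov resolvents appears, in the commutative case, in \cite{Echeverria}. We give a full proof.

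\begin{lem}\label{Lem=Resolvent}
Let $v$ be trace preserving. There are Markov maps $J_\lambda$, $\lambda > 0$, on $\cM$ such that
\[
J_\lambda(X_j - \lambda v_j) = X_j, \qquad J_\lambda^\ast(X_j + \lambda v_j) = X_j,
\]
and $J_\lambda \rightarrow 1$ strongly on $L_2(\cM)$ as $\lambda \searrow 0$.
\end{lem}
\begin{proof}
For $f \in \cP$ put $\delta f = \frac{d}{dt} f(X+tv) \vert_{t=0} \in \cM$. By \eqref{Eqn=DivFree} we have $\tau(\delta f) = 0$. Applied to a product this gives
\[
\tau( (\delta f) \, g(X) ) = -\tau( f(X) \, \delta g ), \qquad f,g \in \cP .
\]
The algebra $\cB = \{ f(X) \mid f \in \cP \}$ is weak-$\ast$ dense in $\cM$. So $\delta f$ depends only on $f(X)$, and $\delta$ is a $\ast$-derivation $\cB \rightarrow \cM$ which is skew-symmetric on $L_2(\cM)$. Let $D$ be its closure in the real Hilbert space $L_2(\cM)_{sa}$. Then $D$ is skew-symmetric and $D1 = 0$.

\emph{Step 1.} We claim that if $a \in \dom D$, then $a_\pm \in \dom D$ and
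\begin{equation}\label{Eqn=Dirichlet}
\langle Da_+, Da_- \rangle \leq 0, \qquad \langle Da_+, a_- \rangle = 0 .
\end{equation}
First let $a \in \cB_{sa}$. Approximate $\vert t \vert$ uniformly on $[-\Vert a \Vert, \Vert a \Vert]$ by polynomials whose derivatives are bounded by $1$ there. By \eqref{Eqn=DOI}, and because the graph of $D$ is weakly closed, $\vert a \vert \in \dom D$ and $\Vert D\vert a \vert \Vert_2 \leq \Vert Da \Vert_2$. By \eqref{Eqn=Abs} and weak closedness, this extends to all $a \in \dom D$. The first assertion follows, since $4\langle Da_+,Da_- \rangle = \Vert D\vert a \vert \Vert_2^2 - \Vert Da \Vert_2^2$.

Next approximate $a_+$ and $a_-$ in the graph norm by elements $b$ and $c$ of $\cB_{sa}$. For $g \in \cB$ we have $\tau( ((\delta b)c + b\,\delta c) g ) = -\tau(bc \, \delta g)$. In the limit the right hand side vanishes, as $a_+a_- = 0$. Hence $(Da_+)a_- + a_+Da_- = 0$ in $L_1(\cM)$. Multiply on the left by the support of $a_-$ and take the trace. This gives the second assertion.

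\emph{Step 2.} For $\varepsilon > 0$ consider on $\dom D$ the form
\[
\mathcal{E}(a,c) = \langle a,c \rangle + \varepsilon \langle Da,Dc \rangle - \lambda \langle Da,c \rangle .
\]
It is bounded in the graph norm, and it is coercive because $\langle Dc,c \rangle = 0$. By the Lax--Milgram theorem, for $b \in L_2(\cM)_{sa}$ there is a unique $a = J_{\lambda,\varepsilon} b \in \dom D$ with $\mathcal{E}(a,c) = \langle b,c \rangle$ for all $c \in \dom D$. The map $J_{\lambda,\varepsilon}$ is unital. Taking $c = a$ shows that it is a contraction, and taking $c = 1$ shows that it preserves the trace. If $b \geq 0$, then by \eqref{Eqn=Dirichlet}
\[
0 \leq \langle b,a_- \rangle = \mathcal{E}(a_+,a_-) - \mathcal{E}(a_-,a_-) \leq -\Vert a_- \Vert_2^2 ,
\]
so $a \geq 0$. The same arguments apply to the derivation ${\rm id} \otimes \delta$ on $M_k(\cB)$, whose solution operator is ${\rm id} \otimes J_{\lambda,\varepsilon}$. So the complexification of $J_{\lambda,\varepsilon}$ is a Markov map. Its adjoint is the solution operator of the transposed form, which is the form associated with $-\delta$.

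\emph{Step 3.} Let $a \in \cB_{sa}$ and $c = J_{\lambda,\varepsilon}(a - \lambda\delta a) - a$. Then $\mathcal{E}(c,c) = -\varepsilon\langle \delta a, Dc \rangle$, so that
\[
\Vert c \Vert_2^2 \leq \varepsilon \Vert \delta a \Vert_2 \Vert Dc \Vert_2 - \varepsilon \Vert Dc \Vert_2^2 \leq \tfrac{\varepsilon}{4} \Vert \delta a \Vert_2^2 .
\]
Let $J_\lambda$ be a cluster point of $J_{\lambda,\varepsilon}$ as $\varepsilon \searrow 0$, in the weak operator topology of $L_2(\cM)$. It is a Markov map and $J_\lambda(a - \lambda\delta a) = a$. In the same way $J_\lambda^\ast(a + \lambda\delta a) = a$. Taking $a = X_j$ gives the two identities. Finally $\Vert J_\lambda a - a \Vert_2 \leq \lambda \Vert \delta a \Vert_2$ for $a \in \cB_{sa}$, so the contractions $J_\lambda$ converge strongly to $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm=Field}]
Fix $m \geq 1$ and put $\lambda = h/m$, $J = J_\lambda$ and $\Phi = J^m$. By Lemma \ref{Lem=Resolvent},
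\[
\Phi(X_j) = X_j + \lambda \sum_{k=1}^m J^k v_j, \qquad J^{\ast k} X_j = X_j - \lambda \sum_{l=1}^k J^{\ast l} v_j .
\]
Also $\langle X_j,v_j \rangle = 0$, by \eqref{Eqn=DivFree} for $f = x_j^2$. Since $J^k v_j \rightarrow v_j$ in $L_2$ as $h \searrow 0$, we obtain
\[
\begin{split}
\langle v_j, \Phi(X_j) \rangle & = h \Vert v_j \Vert_2^2 + o(h), \\
\langle X_j, \Phi(X_j) - X_j \rangle & = -\lambda^2 \sum_{k=1}^m \sum_{l=1}^k \langle v_j, J^l v_j \rangle = -\frac{m+1}{2m} h^2 \Vert v_j \Vert_2^2 + o(h^2).
\end{split}
\]
So for $Y = X + hv$,
\[
\begin{split}
\Vert Y_j \Vert_2^2 + \Vert X_j \Vert_2^2 - 2\tau(Y_j\Phi(X_j)) & = \Big( 1 + \frac{m+1}{m} - 2 \Big) h^2 \Vert v_j \Vert_2^2 + o(h^2) \\
& = \frac{h^2}{m} \Vert v_j \Vert_2^2 + o(h^2).
\end{split}
\]
Proposition \ref{Prop=Rounding} gives
\[
\limsup_{h \searrow 0} h^{-1} W_1(\mu_{X+hv},\mu_X) \leq 2C m^{-1/2} \sum_j \Vert v_j \Vert_2 .
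\]
Now let $m \rightarrow \infty$.
\end{proof}

\section{Main results}\label{Sect=Main}

In this section $\mu$ and $\nu$ are as in Theorem \ref{Thm=MainIntro}. We prove its three formulas in turn.

\subsection{Kantorovich--Rubinstein duality}

\begin{proof}[Proof of \eqref{Eqn=KR}]
The inequality $\geq$ follows from the definition of $\Lip_R$. Let $E$ be the space of bounded Hermitian tracial functionals on $\cA_R$ which vanish at $1$. The Jordan decomposition $\zeta = \zeta_+ - \zeta_-$ of $\zeta \in E$ is unique, so $\zeta_+$ and $\zeta_-$ are invariant under inner automorphisms. They are therefore laws, each of mass $\Vert \zeta \Vert/2$. Thus Corollary \ref{Cor=Norm} defines a norm $\Vert \cdot \Vert_W$ on $E$. Let $\mathcal{K}$ be its closed unit ball.

We claim that $\mathcal{K}$ is weak-$\ast$ closed in the dual of the real Banach space $(\cA_R)_{sa}$. By the Krein--\v{S}mulian theorem, and since $\cA_R$ is separable, it suffices to consider a bounded sequence $\zeta_k \in \mathcal{K}$ with weak-$\ast$ limit $\zeta$. After passing to a subsequence, $(\zeta_k)_+$ and $(\zeta_k)_-$ converge to laws $\rho_+$ and $\rho_-$ of equal mass. Then $\zeta = \rho_+ - \rho_-$. By lower semicontinuity, $\Vert \zeta \Vert_W = W_1(\rho_+,\rho_-) \leq 1$. This proves the claim.

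Now let $0 < t < W_1(\mu,\nu)$. Then $(\mu-\nu)/t \notin \mathcal{K}$. By the Hahn--Banach theorem there is a self-adjoint $f \in \cA_R$ with $\zeta(f) \leq 1$ on $\mathcal{K}$ and $\mu(f) - \nu(f) > t$. For tuples $A \neq B$ bounded by $R$, the functionals $\pm(\mu_A - \mu_B)/\Vert A-B \Vert_1$ lie in $\mathcal{K}$. Hence $f \in \Lip_R$.
\end{proof}

\subsection{The converse of the trace formula}
By Lemma \ref{Lem=Averaging}, formula \eqref{Eqn=Beckmann} follows from the next theorem.

\begin{thm}\label{Thm=Converse}
If $(X,v)$ is a spectral shift for $(\mu,\nu)$, then $W_1(\mu,\nu) \leq \Vert v \Vert_1$.
\end{thm}
\begin{proof}
Replacing $v$ by its conditional expectation onto $W^\ast(X)$ preserves \eqref{Eqn=Krein} and does not increase $\Vert v \Vert_1$. So we may assume that $X$ generates the ambient algebra $\cM$.

We complete $v$ to a trace preserving field by adding a path which leads back from $\mu$ to $\nu$. Extra coordinates will keep this path apart from $X$. Let $(A,B)$ be any coupling of $\mu$ and $\nu$, and let $\cN = W^\ast(A,B)$. For $t \in [0,1]$ consider the $(2d+2)$-tuple
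\[
Z(t) = \big( A + t(B-A), \ \ t(1-t)(B-A), \ \ t(1-t)1, \ \ t^2(1-t)1 \big).
\]
Then $Z(0) = (A,0)$ and $Z(1) = (B,0)$. In $\widetilde{\cM} = \cM \oplus (L_\infty(0,1) \bar{\otimes} \cN)$ put
\[
\widetilde{X} = (X,0) \oplus Z, \qquad \widetilde{v} = (v,0) \oplus Z',
\]
where $Z'$ is the derivative of $Z$. The von Neumann algebra generated by the last two entries of $\widetilde{X}$ contains $0 \oplus L_\infty(0,1)$. So $W^\ast(\widetilde{X})$ contains $0 \oplus (B-A)$, then $0 \oplus A$, and also $X \oplus 0$. Thus $\widetilde{X}$ generates $\widetilde{\cM}$.

Let $F$ be a polynomial in $2d+2$ variables and let $f = F(\, \cdot \,,0) \in \cP$. By \eqref{Eqn=Krein},
\[
\frac{d}{dh} \tau(F(\widetilde{X} + h\widetilde{v})) \Big\vert_{h=0} = \mu(f) - \nu(f) + \int_0^1 \frac{d}{dt} \tau(F(Z(t))) \, dt = 0 .
\]
So $\widetilde{v}$ is trace preserving, and Theorem \ref{Thm=Field} applies with $2d+2$ variables. Deleting the last $d+2$ variables does not increase $W_1$. Writing $\rho_t$ for the law of $A + t(B-A)$, $t \in \mathbb{R}$, we get
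\[
W_1\Big( \mu_{X+hv} + \int_h^{1+h} \rho_t \, dt, \ \ \mu_X + \int_0^1 \rho_t \, dt \Big) = o(h).
\]
By Corollary \ref{Cor=Norm} this means that
\[
\Big\Vert \mu_{X+hv} - \mu_X + \int_1^{1+h} \rho_t \, dt - \int_0^h \rho_t \, dt \Big\Vert_W = o(h).
\]
The obvious couplings show that $\int_0^h \rho_t \, dt - h\mu$ and $\int_1^{1+h} \rho_t \, dt - h\nu$ have norm $O(h^2)$. Hence
\[
h \Vert \mu - \nu \Vert_W \leq \Vert \mu_{X+hv} - \mu_X \Vert_W + o(h) \leq h \Vert v \Vert_1 + o(h).
\]
Divide by $h$ and let $h \searrow 0$.
\end{proof}

\subsection{Polynomial test functions}
We use the minimax theorem in the following form, see \cite{Sion}. If $\Lambda$ is a real function on the product of a compact convex set and a convex set, affine in each variable and continuous in the first, then $\min \sup \Lambda = \sup \min \Lambda$.

\begin{proof}[Proof of \eqref{Eqn=Poly}]
Let $\Gamma$ be the compact convex set of tracial states on the universal unital C$^\ast$-algebra generated by self-adjoint elements $x_j,y_j$, $1 \leq j \leq d$, with $\Vert x_j \Vert \leq R$ and $\Vert y_j \Vert \leq K$. For $\gamma \in \Gamma$ and self-adjoint $f \in \cP$ set
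\[
\Lambda(\gamma,f) = \mu(f) - \nu(f) + \sum_j \gamma\big( \vert y_j \vert - y_j \, \cD_j f(x) \big) \in \mathbb{R}.
\]
Let $(X,v)$ be the image of $(x,y)$ in the GNS representation of $\gamma$. Then $\sup_f \Lambda(\gamma,f)$ equals $\Vert v \Vert_1$ if $(X,v)$ is a spectral shift for $(\mu,\nu)$, and equals $+\infty$ otherwise. Since $K \geq 2R$, Lemma \ref{Lem=Averaging} and Theorem \ref{Thm=Converse} give
\[
\min_\gamma \sup_f \Lambda(\gamma,f) = W_1(\mu,\nu).
\]

On the other hand, for a self-adjoint element $g$ of a tracial algebra,
\[
\max \{ \tau(yg) - \Vert y \Vert_1 \mid y = y^\ast, \ \Vert y \Vert \leq K \} = K \tau( (\vert g \vert - 1)_+ ).
\]
For $\leq$, write $g$ as a contraction plus $\sgn(g)(\vert g \vert - 1)_+$. Equality holds for $y = K \sgn(g) \chi_{(1,\infty)}(\vert g \vert)$. It follows that
\[
\min_\gamma \Lambda(\gamma,f) = \mu(f) - \nu(f) - K \ex_R(f).
\]
The minimax theorem now gives \eqref{Eqn=Poly}. This completes the proof of Theorem \ref{Thm=MainIntro}.
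\end{proof}

\section{Consequences of Theorems \ref{Thm=MainIntro} and \ref{Thm=Cancel}}\label{Sect=Consequences}

We begin with the geometry of the space of laws.

\begin{cor}\label{Cor=Geometry}
Let $\mu,\nu$ be as in Theorem \ref{Thm=MainIntro}.
\begin{enumerate}
\item The segment $t \mapsto (1-t)\mu + t\nu$ is a geodesic for $W_1$.
\item There are self-adjoint polynomials $f_k$ with $\mu(f_k) - \nu(f_k) \rightarrow W_1(\mu,\nu)$ and $\ex_R(f_k) \rightarrow 0$.
\item If $\mathcal{C}$ is a non-empty weak-$\ast$ closed convex set of tracial states on $\cA_R$, then
\[
\min_{\rho \in \mathcal{C}} W_1(\mu,\rho) = \sup_{f \in \Lip_R} \Big( \mu(f) - \max_{\rho \in \mathcal{C}} \rho(f) \Big).
\]
\end{enumerate}
\end{cor}
\begin{proof}
The first statement follows from Corollary \ref{Cor=Norm}. For the second, take a maximizing sequence in \eqref{Eqn=Poly} with $K = 2R+1$ and compare with $K = 2R$. The third follows from \eqref{Eqn=KR} and the minimax theorem.
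\end{proof}

The last statement applies, for example, to the laws of commuting tuples, to the laws of tuples satisfying given polynomial relations, and to the Connes embeddable laws. The distance from a tuple to any of these classes is witnessed, up to an arbitrarily small error, by the trace of one Lipschitz function.

For tuples of Hermitian matrices of the same size, put
\[
\dist(A,B) = \min_U \sum_j \Vert A_j - UB_jU^\ast \Vert_{\cS_1},
\]
where $U$ runs over the unitary matrices of that size. In this setting \eqref{Eqn=One} takes the following form, in which no infinite dimensional algebra appears.

\begin{dfn}
An \emph{additive invariant} is a real function $F$ on the $d$-tuples of Hermitian matrices of all sizes, which is invariant under unitary conjugation and satisfies $F(X \oplus Y) = F(X) + F(Y)$. It is \emph{$1$-Lipschitz} if $\vert F(X) - F(Y) \vert \leq \dist(X,Y)$ whenever $X$ and $Y$ have the same size.
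\end{dfn}

\begin{cor}\label{Cor=Matrices}
For every matrix tuple $C$ we have $\dist(A \oplus C, B \oplus C) = \dist(A,B)$. Moreover,
\[
\lim_{m \rightarrow \infty} \frac{1}{m} \dist(A^{\oplus m},B^{\oplus m}) = \max_F \, (F(A) - F(B)),
\]
where the maximum is taken over all $1$-Lipschitz additive invariants.
\end{cor}
\begin{proof}
The first statement is Theorem \ref{Thm=Cancel}. The limit exists by subadditivity, and it clearly dominates $F(A) - F(B)$ for each $F$.

Consider the rational vector space whose basis is the set of unitary equivalence classes of irreducible tuples. Every tuple $X$ defines an element $[X]$ of this space. The elements $([X]-[Y])/k$, where $X$ and $Y$ have the same size and $k \geq 1$, form a subspace. By the first statement, and the argument of Corollary \ref{Cor=Norm},
\[
N\big( ([X]-[Y])/k \big) = \lim_m \frac{1}{km} \dist(X^{\oplus m},Y^{\oplus m})
\]
is a well-defined seminorm on it. The Hahn--Banach theorem gives a real valued $\mathbb{Q}$-linear functional $\Lambda \leq N$ with equality at $[A]-[B]$. Set $F(X) = \Lambda([X]-[0_X])$, where $0_X$ is the zero tuple of the same size as $X$.
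\end{proof}

\begin{rmk}\label{Rmk=Open}
We do not prove that the supremum in \eqref{Eqn=Poly} can be restricted to polynomials with $\ex_R(f) = 0$, that is, with all cyclic derivatives of norm at most one. Corollary \ref{Cor=Geometry} gives this bound only up to an error which is small in $L_1$, uniformly over all tracial states. Removing the error would require Theorem \ref{Thm=Converse} with arbitrary bounded functionals on $\cA_R$ in place of $\tau(v_j \, \cdot \,)$. We leave this question open.
\end{rmk}

\begin{rmk}\label{Rmk=Optimal}
Let $d=1$ and consider the $1 \times 1$ matrices $A=0$, $B=1$ and $C = \frac12$. The orbits of $A$ and $B$ are at distance $1$ in every $\cS_p$. For $p>1$ the orbits of $A \oplus C$ and $B \oplus C$ are at distance at most $2^{1/p-1} < 1$. So Theorem \ref{Thm=Cancel} fails for every $p>1$, and the $L_p$-distance between laws is then not a function of $\mu - \nu$. Hence none of the formulas of Theorem \ref{Thm=MainIntro} extends to $p>1$.
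\end{rmk}

\end{document}
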